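\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dorb}{d_{\mathrm{orb}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Near-optimal node-private community estimation\\[4pt] by randomized response}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

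\begin{abstract}
In this paper, we give a short proof of the theorem of Marchis, Klopp, Loh \& Zadik (2026) that exact recovery in stochastic block models is possible under pure node privacy, with $\eps$ of order $\log(n)$, by an algorithm whose runtime is polynomial with high probability. We show that the non-private maximum likelihood labeling is already Lipschitz in the node distance on an easily recognized set of typical graphs. On this set, it suffices to apply randomized response to the labels, and a one-line formula extends the mechanism to all other graphs. The argument needs no surrogate score, rejection sampler, or count of near-optimal labelings. It also gives slightly stronger runtime and risk guarantees, and it allows the number of communities to grow polynomially with $n$ when the graph is dense enough.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits how much the output of an algorithm may depend on any one individual. A basic question about any estimation problem is how much accuracy this constraint costs, and whether the best tradeoff can be reached efficiently. The two parts often have very different proofs, since the usual route to optimal accuracy is the exponential mechanism~\cite{MT07}, whose output distribution may be hard to sample.

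For graph data, one may protect a single edge, or a node together with all of its edges. The second requirement is much more demanding, because one individual then controls an entire row and column of the adjacency matrix.

We consider node-private recovery of the communities of a stochastic block model (SBM)~\cite{HLL83} with $n$ nodes and $K$ communities of equal size. Marchis, Klopp, Loh, and Zadik~\cite{MKLZ26} recently showed that a privacy budget of the optimal order $\log(n)$ is compatible with a runtime that is polynomial with high probability. Our goal is to give a simpler proof of their theorem.

\subsection{Related work}

Klopp and Zadik~\cite{KZ26} showed that a polynomially small failure probability requires $\eps=\Omega(\log(n))$, and gave an exponential-time estimator. It runs the exponential mechanism on graphs of bounded degree and handles other graphs by the extension lemma of Borgs, Chayes, Smith, and Zadik~\cite{BCSZ18}. The work closest to ours is~\cite{MKLZ26}, where the likelihood is replaced by a linear programming surrogate of low sensitivity. The resulting Gibbs distribution is sampled by rejection over canonical representatives of the labelings, once a semidefinite program (SDP) built from the dual of the surrogate has certified a candidate. The runtime analysis applies an SDP recovery theorem of Pirinen and Ames twice, and the utility analysis combines an entropy bound from~\cite{KZ26}, a peeling argument, and a union bound over layers of labelings. Node-private spectral methods with weaker recovery guarantees appear in~\cite{MDFL26}.

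Under edge privacy, the stability of optimization-based estimators was exploited in~\cite{SNVT22,CCD23}, and~\cite{CSS26} gives efficient pure-private algorithms for partial recovery of two communities. In a different problem, median estimation, the extension lemma was turned into an efficient algorithm by~\cite{TVZ20}.

\subsection{Contributions}

Our main observation is that one can control the sensitivity of the \emph{maximizer} of the likelihood, in place of the sensitivity of the likelihood itself. In Section~\ref{SecCert}, we give three explicit inequalities under which a labeling ``certifies'' a graph. A certifying labeling beats every competitor by a margin of order $a/K$ per disagreeing node, where $a/n$ is the edge probability within communities. On the other hand, rewiring a node removes only $O(a/K)$ of its in-community edges. Hence, two certified graphs at node distance $t$ have labelings that differ in $O(t)$ nodes. Randomized response~\cite{War65} with a parameter proportional to $\eps$ is therefore private on certified graphs, and the extension lemma makes it private everywhere \emph{without changing it on those graphs} (Section~\ref{SecSampling}). Runtime and utility then follow from a single event, namely that the true labeling certifies the observed graph (Section~\ref{SecSBM}).

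This proves the privacy, runtime, and risk guarantees of \cite[Theorems 1 and 2]{MKLZ26} with a simpler estimator. Those theorems also identify the output law as a particular Gibbs distribution. In Section~\ref{SecGibbs}, we show that our certificate yields the guarantees for that distribution as well, with little further work.

Several ingredients are borrowed. From~\cite{MKLZ26}, we take the division into a certified branch and a brute-force branch, the use of in-community degrees, and the Birkhoff--von Neumann argument in Lemma~\ref{LemMargin}. Randomized response also appears there, as the proposal distribution of the rejection sampler. The matrix decomposition behind our certificate is standard in the analysis of convex relaxations, and we adapt it from Chen and Xu~\cite{CX16}. The extension argument is due to~\cite{BCSZ18}. All of these steps are proved in full below. The only probabilistic results we quote are Bernstein's inequality and a bound on the norm of a random matrix~\cite{BvH16}.

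\section{Background and problem setup}

We work in the setting of~\cite{MKLZ26}, which we now recall. Matrix notation is collected in Appendix~\ref{AppNotation}.

\subsection{Differential privacy}

We identify a simple undirected graph on $[n]$ with its adjacency matrix. The node distance $d_v(A,A')$ is the smallest size of a set $U\subseteq[n]$ such that $A$ and $A'$ agree outside the rows and columns indexed by $U$.

\begin{definition}
A randomized algorithm $\mathcal A$ is \emph{pure $\eps$-node-DP} if $\Pp(\mathcal A(A)\in E)\le e^\eps\,\Pp(\mathcal A(A')\in E)$ for every set $E$ of outputs and all graphs with $d_v(A,A')\le1$.
\end{definition}

\subsection{Stochastic block models}

Let $K\ge2$ divide $n$, put $s=n/K$, and let $\Sigma\subseteq[K]^n$ be the set of labelings that use each label exactly $s$ times. In the SBM with true labeling $\sigma_0\in\Sigma$, edges are present independently, with probability $a/n$ between nodes with equal labels and $b/n$ otherwise. The cluster matrix of $\sigma$ has entries $Y^\sigma_{ij}=\one\{\sigma_i=\sigma_j\}$. Writing $h$ for the Hamming distance, we measure error by
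\[
\dorb(\sigma,\tau):=\min_{\pi\in\Sn_K}h(\pi\circ\sigma,\tau),
\qquad
r(\sigma,\tau):=\frac{\dorb(\sigma,\tau)}{n}.
\]
The rates are expressed through the R\'enyi divergence $I:=-2\log\big(\sqrt{ab}/n+\sqrt{(1-a/n)(1-b/n)}\big)$. The hypotheses of~\cite{MKLZ26} are as follows:

\begin{assumption}\label{AssK}
$K\log(K)\le C_{\mathrm{mg}}\log(n)$ for a constant $C_{\mathrm{mg}}$.
\end{assumption}

\begin{assumption}\label{AssSignal}
$a/K\ge A_0\log(nK)$, $a=o(n)$, and $\rho_-\le b/a\le\rho_+$, for constants $A_0>0$ and $0<\rho_-\le\rho_+<1$.
\end{assumption}

As in the proofs of~\cite{MKLZ26}, both $A_0$ and $n$ are taken to be sufficiently large. The main theorem of that paper provides, for $\eps\ge L\log(nK)$, a pure $\eps$-node-DP estimator whose expected runtime is polynomial with probability at least $1-n^{-c}-(nK)^{-cA_0}$ over the graph, and which satisfies
\begin{equation}\label{EqTarget}
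\sup_{\sigma_0\in\Sigma}\Ee\, r(\sigma_0,\widehat\sigma)
\le \exp\Big\{-c_1\frac{nI}{K}\Big\}+\frac{1}{nK}e^{-c_2\eps}+(nK)^{-c_3A_0}.
\end{equation}
Our proof uses the assumptions only through $a\le n/2$ and
\begin{equation}\label{EqSignal}
b\le\rho_+a,\qquad \frac aK\ge C_0\max\{K,\log(nK)\},
\end{equation}
where $C_0$ depends only on $\rho_+$. Condition~\eqref{EqSignal} follows from them when $A_0\ge C_0$, because Assumption~\ref{AssK} forces $K\le\log(n)$ once $\log\log(n)\ge C_{\mathrm{mg}}$.

\section{Certificate}
\label{SecCert}

Fix parameters $D,\theta>0$. For $\sigma\in\Sigma$, let $P_\sigma:=\Id-Y^\sigma/s$. This is the orthogonal projection that subtracts from a vector its mean over each community.

\begin{definition}\label{DefCert}
Given a graph $A$ and $\sigma\in\Sigma$, write $A=R+N$, where $N:=P_\sigma AP_\sigma$. We say that $\sigma$ \emph{certifies} $A$ if
\begin{enumerate}[label=(C\arabic*)]
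\item $\sum_jA_{ij}Y^\sigma_{ij}\le D$ for every node $i$;
\item $\|N\|_{\op}\le\theta$;
\item $R_{ij}\ge R_{i'j'}+2\theta/s$ whenever $\sigma_i=\sigma_j$ and $\sigma_{i'}\ne\sigma_{j'}$.
\end{enumerate}
\end{definition}

One should think of $R$ as the signal and $N$ as the noise. The three conditions depend on $\sigma$ only through $Y^\sigma$, and they can be checked in polynomial time. They imply that $Y^\sigma$ maximizes $\ip{A}{Y}$, with a linear margin, over the convex set
\[
\cC:=\{Y\succeq0:\ Y_{ii}=1\ \forall i,\quad Y_{ij}\ge0\ \forall i,j,\quad Y\one=s\one\},
\]
which contains $Y^\tau$ for every $\tau\in\Sigma$. This is the content of the next lemma, proved in Appendix~\ref{AppMargin}:

\begin{lemma}[Margin]\label{LemMargin}
If $\sigma$ certifies $A$, then
\begin{align}
\ip{A}{Y^\sigma-Y}&\ge\frac{\theta}{2s}\|Y^\sigma-Y\|_1 &&\text{for all }Y\in\cC,\label{EqMarginY}\\
\ip{A}{Y^\sigma-Y^\tau}&\ge\theta\,\dorb(\sigma,\tau) &&\text{for all }\tau\in\Sigma.\label{EqMarginTau}
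\end{align}
\end{lemma}

Adding the margin inequalities of two graphs gives our key lemma, proved in Appendix~\ref{AppStable}:

\begin{lemma}[Certifying labelings are Lipschitz]\label{LemStable}
If $\sigma$ certifies $A$ and $\sigma'$ certifies $A'$, then
\[
\dorb(\sigma,\sigma')\le\frac{2D}{\theta}\,d_v(A,A').
\]
\end{lemma}

For the SBM, both $D$ and $\theta$ will be of order $a/K$, so the Lipschitz constant does not grow with $n$ or $K$.

\section{Efficient sampling}
\label{SecSampling}

Set $\kappa:=\frac{\eps\theta}{4D}$. \emph{Randomized response at $\sigma$} is the following procedure. First, rename the labels of $\sigma$ by a uniformly random permutation. Then, independently at each node, switch to each of the $K-1$ other labels with probability $\frac{e^{-\kappa}}{1+(K-1)e^{-\kappa}}$, and otherwise keep the label. The output law is
\begin{equation}\label{EqQ}
Q_\sigma(\tau)=\frac{1}{K!\,G}\sum_{\pi\in\Sn_K}e^{-\kappa h(\pi\circ\sigma,\tau)},
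\qquad G:=\big(1+(K-1)e^{-\kappa}\big)^n,
\end{equation}
for $\tau\in[K]^n$. By a union bound, the probability that no label is switched is
\begin{equation}\label{EqG}
1/G\ge1-nKe^{-\kappa}.
\end{equation}

Following~\cite{BCSZ18}, we define a distribution for an arbitrary graph $A$ by
\begin{equation}\label{EqMu}
w_A(\tau):=\max_{(B,\sigma):\ \sigma\text{ certifies }B}e^{-\eps d_v(A,B)/2}\,Q_\sigma(\tau),
\qquad
\mu_A(\tau):=\frac{w_A(\tau)}{\sum_{\tau'\in[K]^n}w_A(\tau')}.
\end{equation}
(If the parameters admit no certified graph at all, set $w_A\equiv1$.) The next result is proved in Appendix~\ref{AppExtend}:

\begin{lemma}\label{LemExtend}
Sampling from $\mu_A$ is pure $\eps$-node-DP. If $\sigma$ certifies $A$, then $\mu_A=Q_\sigma$.
\end{lemma}

Thus, whenever we can find a certifying labeling, we can sample from $\mu_A$ without evaluating~\eqref{EqMu}. Algorithm~\ref{AlgMain} looks for such a labeling by solving one SDP.

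\begin{algorithm}[h]
\caption{Certified randomized response}
\label{AlgMain}
\begin{algorithmic}[1]
\REQUIRE Graph $A$ and parameters $K,D,\theta,\eps$.
\STATE Find $\widehat Y\in\cC$ with $\ip{A}{\widehat Y}\ge\max_{Y\in\cC}\ip{A}{Y}-\frac{\theta}{8s}$, and round each entry to the nearest integer.
\STATE If the rounded matrix is $Y^\sigma$ for some $\sigma\in\Sigma$ that certifies $A$, output a sample from $Q_\sigma$.
\STATE Otherwise, compute $\mu_A$ from~\eqref{EqMu} by enumeration, and output a sample from it.
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{RemTime}
Step 1 takes time $\poly(n,\log(2+1/\theta))$ by the ellipsoid method~\cite{GLS88}. Indeed, $\cC$ is bounded, and for $s\ge2$, the matrix with unit diagonal and off-diagonal entries $\frac{s-1}{n-1}$ is strictly feasible with slack at least $1/n$. As in~\cite{MKLZ26}, we count a uniform random draw from $[0,1]$ as one operation, so Step 2 takes polynomial time for every outcome of the draws.
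\end{remark}

\section{Analysis of SBMs}
\label{SecSBM}

From now on, we fix any constant $C_{\deg}\ge2$ and take
\begin{equation}\label{EqParams}
D=C_{\deg}\frac aK,\qquad \theta=\chi\frac aK,\qquad \chi:=\frac{1-\rho_+}{4},
\qquad\text{so that}\quad \kappa=\frac{\chi\eps}{4C_{\deg}}.
\end{equation}
As in~\cite{MKLZ26}, the algorithm uses $a$ and $\rho_+$, but not $b$.

\subsection{High-probability runtime}

The following lemma, proved in Appendix~\ref{AppTypical}, is the only place where the distribution of the graph enters:

\begin{lemma}\label{LemTypical}
There are constants $C_0,c>0$, depending only on $\rho_+$, such that under condition~\eqref{EqSignal}, the true labeling $\sigma_0$ certifies $A$ with probability at least $1-e^{-ca/K}$.
\end{lemma}

We can now state the first half of the main result, proved in Appendix~\ref{AppRuntime}:

\begin{theorem}[Privacy and runtime]\label{ThmRuntime}
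For every $\eps>0$, Algorithm~\ref{AlgMain} with the parameters~\eqref{EqParams} satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item Its output law is exactly $\mu_A$ on every graph $A$.
\item It is pure $\eps$-node-DP.
\item Under condition~\eqref{EqSignal}, with probability at least $1-e^{-ca/K}$ over the SBM graph, it stops at Step 2 and takes time $\poly(n)$ for every outcome of its internal randomness.
\end{enumerate}
In particular, under Assumptions~\ref{AssK} and~\ref{AssSignal}, the probability in (iii) is at least $1-(nK)^{-cA_0}$.
\end{theorem}

Since (iii) is a worst-case bound over the internal randomness, it also gives the runtime guarantee of the truncated sampler in \cite[Corollary 1]{MKLZ26}, with no increase in the privacy parameter.

\subsection{Utility analysis}

If $\sigma_0$ certifies $A$ and randomized response switches no label, the communities are recovered exactly. This gives the second half of the main result, proved in Appendix~\ref{AppRisk}:

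\begin{theorem}[Risk]\label{ThmRisk}
Suppose Assumptions~\ref{AssK} and~\ref{AssSignal} hold, or more generally, that condition~\eqref{EqSignal} holds and $a\le n/2$. There are constants $L,c_1,c_2>0$, depending only on $\rho_+$ and $C_{\deg}$, such that for $\eps\ge L\log(nK)$ and every $\sigma_0\in\Sigma$, the output $\widehat\sigma$ of Algorithm~\ref{AlgMain} satisfies
\begin{equation}\label{EqRisk}
\Ee\, r(\sigma_0,\widehat\sigma)\le\Pp\big(r(\sigma_0,\widehat\sigma)>0\big)
\le\exp\Big\{-c_1\frac{nI}{K}\Big\}+\frac1{nK}e^{-c_2\eps}.
\end{equation}
\end{theorem}

This implies~\eqref{EqTarget}, and the third term there is not needed. If an output in $\Sigma$ is required, we may replace any unbalanced output by a fixed element of $\Sigma$. Doing so preserves privacy and leaves correct outputs unchanged, so~\eqref{EqRisk} still holds.

\section{Gibbs sampler}
\label{SecGibbs}

Theorems~\ref{ThmRuntime} and~\ref{ThmRisk} do not depend on this section, whose purpose is to recover the particular output law used in~\cite{MKLZ26}. After eliminating the edge variables and dropping a penalty that is constant on $\Sigma$, that law is
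\[
\pi_A(\tau)\propto\exp\Big\{\frac{\eps}{2D}H_A(\tau)\Big\},
\qquad
H_A(\tau):=\min_{q\in[0,1]^n}\Big\{\sum_{i<j}A_{ij}Y^\tau_{ij}(1-q_i-q_j)_++D\sum_iq_i\Big\},
\]
for $\tau\in\Sigma$. To sample from it, we modify Algorithm~\ref{AlgMain}. In Step 2, draw $\tau\sim Q_\sigma$ repeatedly until a draw is accepted, where $\tau\notin\Sigma$ is rejected and $\tau\in\Sigma$ is accepted with probability
\begin{equation}\label{EqAccept}
\frac{\exp\{\frac{\eps}{2D}(H_A(\tau)-H_A(\sigma))\}}{\sum_{\pi\in\Sn_K}e^{-\kappa h(\pi\circ\sigma,\tau)}}.
\end{equation}
In Step 3, sample from $\pi_A$ by enumerating $\Sigma$. This is a symmetrized form of the rejection sampler of~\cite{MKLZ26}. The next result is proved in Appendix~\ref{AppGibbs}:

\begin{theorem}\label{ThmGibbs}
The modified algorithm has output law $\pi_A$ on every graph and is pure $\eps$-node-DP. If Assumptions~\ref{AssK} and~\ref{AssSignal} hold and $\eps\ge L\log(nK)$, its output satisfies~\eqref{EqRisk}, and with probability at least $1-(nK)^{-cA_0}$ over the SBM graph, its expected runtime is $\poly(n)$.
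\end{theorem}

\section{Discussion}

We have shown that on typical inputs, near-optimal node-private recovery amounts to solving the usual SDP and perturbing each label independently. Condition~\eqref{EqSignal} allows $K$ to be as large as a constant multiple of $\sqrt a$. Together with the lower bound of~\cite{KZ26}, this shows that $\eps\asymp\log(n)$ remains the right budget for a polynomially small failure probability throughout this range, which partly answers a question in~\cite{MKLZ26} about faster growth of $K$.

Like the theorem of~\cite{MKLZ26}, our results do not give a polynomial runtime on uncertified graphs. On such graphs, Algorithm~\ref{AlgMain} takes time $2^{O(n^2)}$, compared with $K^n\poly(n)$ for the algorithm of~\cite{MKLZ26} and the variant in Section~\ref{SecGibbs}. We have also not treated communities of unequal sizes, or tried to optimize the constants in the exponents.

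\section{AI declaration}

The arguments and text of this paper were produced by Claude, an AI model.

\appendix

\section{Notation}
\label{AppNotation}

The symmetric group on $[K]=\{1,\dots,K\}$ is $\Sn_K$, the identity matrix is $\Id$, the all-ones vector is $\one$, and $x_+=\max\{x,0\}$. For matrices, $\ip{X}{Y}=\sum_{i,j}X_{ij}Y_{ij}$ and $\|X\|_1=\sum_{i,j}|X_{ij}|$, where the sums run over ordered pairs. We write $\|X\|_{\op}$ for the operator norm and $X\preceq Y$ when $Y-X$ is positive semidefinite.

\section{Proofs for Section~\ref{SecCert}}

\subsection{Proof of Lemma~\ref{LemMargin}}
\label{AppMargin}

Let $Y\in\cC$. Its entries lie in $[0,1]$ and sum to $ns$. Hence, the entries of $Y^\sigma-Y$ are nonnegative where $\sigma_i=\sigma_j$, are nonpositive elsewhere, and sum to zero. The positive and negative parts therefore have the same total mass, namely
\begin{equation}\label{EqMass}
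m:=\tfrac12\|Y^\sigma-Y\|_1=\sum_{i,j:\,\sigma_i\ne\sigma_j}Y_{ij}=ns-\ip{Y^\sigma}{Y}=s\ip{P_\sigma}{Y}.
\end{equation}
By (C3), we have $\ip{R}{Y^\sigma-Y}\ge2\theta m/s$. Since $P_\sigma Y^\sigma=0$, we have $\ip{N}{Y^\sigma}=0$. By (C2), we have $N=P_\sigma NP_\sigma\preceq\theta P_\sigma$, and since $Y\succeq0$, this gives $\ip{N}{Y}\le\theta\ip{P_\sigma}{Y}=\theta m/s$. Altogether, $\ip{A}{Y^\sigma-Y}\ge\theta m/s$, which is~\eqref{EqMarginY}.

Now take $Y=Y^\tau$, and let $n_{k\ell}:=|\{i:\sigma_i=k,\ \tau_i=\ell\}|$. The matrix $(n_{k\ell}/s)$ is doubly stochastic, so by the Birkhoff--von Neumann theorem, it is a convex combination of permutation matrices. Thus,
\[
\frac1s\ip{Y^\sigma}{Y^\tau}=\sum_{k,\ell}n_{k\ell}\cdot\frac{n_{k\ell}}{s}\le\max_{\pi\in\Sn_K}\sum_kn_{k,\pi(k)}=n-\dorb(\sigma,\tau).
\]
By~\eqref{EqMass}, this says that $m/s\ge\dorb(\sigma,\tau)$, and~\eqref{EqMarginTau} follows. \qed

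\subsection{Proof of Lemma~\ref{LemStable}}
\label{AppStable}

Let $t=d_v(A,A')$. The matrix $A-A'$ is supported on $t$ rows and the corresponding $t$ columns, and it is entrywise at most $A$. Hence, (C1) gives $\ip{A-A'}{Y^\sigma}\le2Dt$. Symmetrically, $\ip{A'-A}{Y^{\sigma'}}\le2Dt$. Adding these bounds, regrouping, and applying~\eqref{EqMarginTau} to each graph, we obtain
\[
4Dt\ge\ip{A}{Y^\sigma-Y^{\sigma'}}+\ip{A'}{Y^{\sigma'}-Y^\sigma}\ge2\theta\,\dorb(\sigma,\sigma'),
\]
as claimed. \qed

\section{Proofs for Section~\ref{SecSampling}}

\subsection{Proof of Lemma~\ref{LemExtend}}
\label{AppExtend}

If $d_v(A,A')\le1$, then $|d_v(A,B)-d_v(A',B)|\le1$ for every $B$. Thus, $w_A(\tau)$ and $w_{A'}(\tau)$ are within a factor of $e^{\eps/2}$ of each other, and so are their sums over $\tau$. This gives $\mu_A(\tau)\le e^\eps\mu_{A'}(\tau)$, proving privacy.

Now suppose $\sigma$ certifies $A$, and let $\sigma'$ certify a graph $B$. Renaming the labels of $\sigma'$ does not change $Q_{\sigma'}$, so we may assume that $h(\sigma,\sigma')=\dorb(\sigma,\sigma')$. The triangle inequality for $h$, applied to each term of~\eqref{EqQ}, together with Lemma~\ref{LemStable} and $\kappa=\frac{\eps\theta}{4D}$, gives
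\[
Q_{\sigma'}(\tau)\le e^{\kappa\,\dorb(\sigma,\sigma')}\,Q_\sigma(\tau)\le e^{\eps d_v(A,B)/2}\,Q_\sigma(\tau).
\]
Hence, the maximum in~\eqref{EqMu} is attained at the pair $(A,\sigma)$. Therefore, $w_A=Q_\sigma$, which is already normalized. \qed

\section{Proofs for Section~\ref{SecSBM}}

\subsection{Proof of Lemma~\ref{LemTypical}}
\label{AppTypical}

We use two standard inequalities for independent, centered random variables bounded by $1$ in absolute value.
\begin{itemize}
\item (Bernstein.) If their sum $Z$ has variance at most $v$, then $\Pp(|Z|\ge t)\le2\exp\{-t^2/(2v+2t/3)\}$ for all $t>0$.
\item (\cite[Corollary 3.12 and Remark 3.13]{BvH16}.) If they form the entries on and above the diagonal of a symmetric $n\times n$ matrix $X$, and $\max_i\sum_j\Ee X_{ij}^2\le v$, then $\Pp(\|X\|_{\op}\ge C\sqrt v+t)\le ne^{-t^2/C}$ for all $t>0$, where $C$ is a universal constant.
\end{itemize}

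Write $S=a/K$, so that $\theta=\chi S$, and let $X=A-\Ee A$. Each row of $X$ has total variance at most $a=KS$, and its sum over one community has variance at most $S$. For $C_0$ large, condition~\eqref{EqSignal} gives $\theta\ge12$ and $C\sqrt{KS}\le\theta/3$. The two inequalities above then show that $\|X\|_{\op}\le2\theta/3$, and that all $nK$ sums of a row over a community are at most $\theta/4$ in absolute value, except with probability at most
\[
ne^{-\chi^2S^2/(9C)}+2nKe^{-\chi^2S/48}\le e^{-cS}.
\]
The last step holds with $c=\chi^2/96$, since $S\ge C_0\log(nK)$ and $C_0$ is large.

We work on this event and verify the certificate. Let $M:=\frac bn\one\one^\top+\frac{a-b}{n}Y^{\sigma_0}$ and $W:=A-M=X-\frac an\Id$. Since $a/n\le1\le\theta/12$, we have
\begin{equation}\label{EqW}
\|W\|_{\op}\le\theta,
\qquad
\Big|\sum_{j:\,\sigma_0(j)=k}W_{ij}\Big|\le\frac\theta3\quad\text{for all }i\in[n],\ k\in[K].
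\end{equation}
Every in-community degree is thus at most $S+\theta/3\le D$, which is (C1). Since $P_{\sigma_0}M=0$, we have $N=P_{\sigma_0}WP_{\sigma_0}$, which gives (C2). Finally, writing $\Pi:=Y^{\sigma_0}/s$, we have
\[
R=A-N=M+W\Pi+\Pi W-\Pi W\Pi.
\]
By~\eqref{EqW}, the entries of $W\Pi$ are at most $\frac{\theta}{3s}$ in absolute value. The same holds for its transpose $\Pi W$, and for $\Pi W\Pi$, whose entries are averages of entries of $W\Pi$. Hence, $|R_{ij}-M_{ij}|\le\theta/s$ for all $i,j$. The entries of $M$ within communities exceed those between communities by $\frac{a-b}{n}\ge\frac{4\theta}{s}$, so (C3) follows. \qed

\subsection{Proof of Theorem~\ref{ThmRuntime}}
\label{AppRuntime}

By Lemma~\ref{LemExtend}, Steps 2 and 3 both sample from $\mu_A$, and this is private. This proves (i) and (ii). For (iii), suppose $\sigma_0$ certifies $A$, which has the stated probability by Lemma~\ref{LemTypical}. Inequality~\eqref{EqMarginY} gives $\|Y^{\sigma_0}-\widehat Y\|_1\le\frac{2s}{\theta}\cdot\frac{\theta}{8s}=\frac14$, so the rounded matrix is $Y^{\sigma_0}$. The algorithm therefore stops at Step 2, in polynomial time by Remark~\ref{RemTime}. \qed

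\subsection{Proof of Theorem~\ref{ThmRisk}}
\label{AppRisk}

If $\sigma_0$ certifies $A$, the output law is $Q_{\sigma_0}$, so $r(\sigma_0,\widehat\sigma)=0$ with probability at least $1/G$. By Lemma~\ref{LemTypical} and~\eqref{EqG}, and since $r\le1$, we have
\[
\Ee\, r(\sigma_0,\widehat\sigma)\le\Pp\big(r(\sigma_0,\widehat\sigma)>0\big)\le e^{-ca/K}+nKe^{-\kappa}.
\]
Since $b\le a\le n/2$, we have $I\le-2\log(1-a/n)\le4a/n$, so the first term is at most $e^{-c_1nI/K}$ with $c_1=c/4$. With $L=16C_{\deg}/\chi$, we have $\kappa\ge4\log(nK)$, so the second term is at most $\frac1{nK}e^{-\kappa/2}$. This is~\eqref{EqRisk} with $c_2=\chi/(8C_{\deg})$. \qed

\section{Proofs for Section~\ref{SecGibbs}}

\subsection{Proof of Theorem~\ref{ThmGibbs}}
\label{AppGibbs}

We first verify two properties of $H_A$ observed in~\cite{MKLZ26}. Suppose $A$ and $A'$ differ only at a node $v$. Raising $q_v$ to $1$ in a minimizer removes all edge terms involving $v$ and costs at most $D$, so $|H_A(\tau)-H_{A'}(\tau)|\le D$. The weights defining $\pi_A$ thus change by a factor of at most $e^{\eps/2}$, and privacy of $\pi_A$ follows as in Appendix~\ref{AppExtend}. Next, the choice $q=0$ gives $H_A(\tau)\le\frac12\ip{A}{Y^\tau}$. Equality holds when $\tau$ satisfies (C1), because the objective is always at least $\frac12\ip{A}{Y^\tau}+\sum_iq_i\big(D-\sum_jA_{ij}Y^\tau_{ij}\big)$.

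Now suppose $\sigma$ certifies $A$. By~\eqref{EqMarginTau}, every $\tau\in\Sigma$ satisfies
\[
\frac{\eps}{2D}\big(H_A(\tau)-H_A(\sigma)\big)\le-\frac{\eps}{4D}\ip{A}{Y^\sigma-Y^\tau}\le-\kappa\,\dorb(\sigma,\tau),
\]
so the ratio~\eqref{EqAccept} is at most $1$. By~\eqref{EqQ}, one trial draws and accepts $\tau\in\Sigma$ with probability
\[
\frac{1}{K!\,G}\exp\Big\{\frac{\eps}{2D}\big(H_A(\tau)-H_A(\sigma)\big)\Big\}.
\]
This is proportional to $\pi_A(\tau)$, so the output law is $\pi_A$ in both branches.

Summing over the $K!$ relabelings of $\sigma$, we see that the first trial returns one of them with probability exactly $1/G$. The proof of Theorem~\ref{ThmRisk} therefore applies unchanged, and the expected number of trials is at most $G\le\exp\{nKe^{-\kappa}\}\le2$. Each trial requires a linear program to evaluate $H_A$, and a sum of $K!\le n^{C_{\mathrm{mg}}}$ terms, by Assumption~\ref{AssK}. Finally, the test in Step 2 succeeds with the stated probability by Theorem~\ref{ThmRuntime}. \qed

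\end{document}
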